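\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Lb}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tPsi}{\widetilde\Psi}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title[Local bounds on the singular part]{Local bounds on the singular part of solutions to variational problems with linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study functionals made of a convex term of linear growth in the gradient and a quadratic fidelity term. We prove that the singular part of the gradient of a minimizer is dominated, as a measure, by that of the datum. This holds on any open set in any dimension, for a class of integrands containing all isotropic ones and all $C^{1,1}$ norms. It answers the question on the Cantor part in scalar total variation denoising and, for these integrands, removes convexity of the domain from the theorem of {\L}asica and Rybka on existence of $W^{1,1}$ solutions. We obtain similar bounds for the gradient flow, and for the vectorial total variation with bounded data in the plane. In dimension three and higher, the bound fails for some $C^{1,\alpha}$ norms, for every $\alpha<1$.
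\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\Omega\subset\R^m$ be open and let $\Phi\colon\R^{n\times m}\to[0,+\infty[$ be convex and of \emph{linear growth}, that is,
\[
C_1|\xi|\le\Phi(\xi)\le C_2(1+|\xi|)\qquad\text{with } C_1,C_2>0.
\]
For $w\in BV_{loc}(\Omega,\R^n)$ we decompose $\nabla w=\nabla^{ac}w\,\Lb^m+\nabla^sw$ and define the measures
\[
\Phi^\infty(\nabla^sw)=\Phi^\infty\big(\tfrac{\nabla^sw}{|\nabla^sw|}\big)|\nabla^sw|,\qquad
\Phi(\nabla w)=\Phi(\nabla^{ac}w)\Lb^m+\Phi^\infty(\nabla^sw),
\]
where $\Phi^\infty(\xi)=\lim_{t\to+\infty}\Phi(t\xi)/t$. Given $\lambda>0$ and $f\in L^2_{loc}(\Omega,\R^n)$, put
\[
E^\lambda_f(w;U)=\lambda\,\Phi(\nabla w)(U)+\frac12\int_U|w-f|^2 .
\]
We call $u\in BV_{loc}\cap L^2_{loc}$ a \emph{local minimizer} of $E^\lambda_f$ if $E^\lambda_f(u;U)\le E^\lambda_f(w;U)$ whenever $U\Subset\Omega$ is open and $w-u\in BV\cap L^2$ has compact support in $U$. If $\Omega$ is bounded and $f\in L^2$, then $E^\lambda_f(\,\cdot\,;\Omega)$ has a unique minimizer in $BV\cap L^2$, which is also a local minimizer. The choice $\Phi=|\cdot|$ gives the Rudin--Osher--Fatemi model.

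We ask whether $\nabla u$ can be more singular than $\nabla f$. For $m=1$ and $\Phi=|\cdot|$ one has $|\nabla u|\le|\nabla f|$ as measures \cite{BCNO,BF,GiL}, and bounds on $\nabla^su$ for more general $\Phi$ are given in \cite{GrL}. For $m>1$, the jump part of $\nabla u$ is controlled by that of $\nabla f$. This goes back to \cite{CCN,CJN,Val}, and was proved by Chambolle and {\L}asica \cite{CL} for a wide class of regularizers, including vectorial ones. As for the whole singular part, {\L}asica and Rybka \cite{LR} showed that if $n=1$ and $\Omega$ is bounded and \emph{convex}, then the minimizer satisfies
\begin{equation}\label{global}
\Phi^\infty(\nabla^su)(\Omega)\le\Phi^\infty(\nabla^sf)(\Omega)
\end{equation}
for every $\Phi$, and that it inherits $W^{1,p}$ regularity from $f$ for $p\in[1,\infty]$. Inequality \eqref{global} does not say where $\nabla^su$ is located, nor whether jumps of $f$ can produce a Cantor part of $\nabla u$. The existence of a local bound on the Cantor part for $m>1$ is stated as an open question in \cite{GiL,LR,GrL} and in \cite[Section 9]{CL}, even for the scalar total variation.

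Without convexity of $\Omega$ some restriction on $\Phi$ is needed, since for the $\ell^1$ norm a smooth datum may have a minimizer with jumps \cite[Example 3]{LMM}. In the scalar case we assume the following.
\begin{itemize}
\item[(H)] $\Phi=\phi\circ N$, where $\phi\colon[0,+\infty[\to[0,+\infty[$ and $N\colon\R^m\to[0,+\infty[$ are convex and of linear growth, and $\phi$ is non-decreasing. There are $R>0$ and a continuous, positive, non-increasing function $\Lambda$ on $[R,+\infty[$ such that
\[
D^2N(\xi)\le\Lambda(|\xi|)I\ \text{ in distributions on }\{|\xi|>R\},\qquad\int_R^\infty\frac{\Lambda(t)}{t}\dd t<\infty .
\]
\end{itemize}
No smoothness of $\phi$ and no strict convexity are required. Any norm $N$ of class $C^{1,1}$ away from the origin is allowed, with $\Lambda(t)=C/t$. In particular, (H) holds for every isotropic $\Phi$.

\begin{thm}\label{main}
Let $n=1$ and assume \textup{(H)}. If $f\in BV_{loc}(\Omega)\cap L^2_{loc}(\Omega)$ and $u$ is a local minimizer of $E^\lambda_f$, then
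\begin{equation}\label{theta}
\nabla^su=\theta\,\nabla^sf\qquad\text{for a Borel function }\theta\colon\Omega\to[0,1].
\end{equation}
In particular, if $\Omega$ is any bounded open set and $f\in W^{1,1}(\Omega)\cap L^2(\Omega)$, then the minimizer of $E^\lambda_f(\,\cdot\,;\Omega)$ belongs to $W^{1,1}(\Omega)$. Moreover, if $\Lambda(t)=C/t$ and $f\in W^{1,p}_{loc}(\Omega)$ with $1<p<\infty$, then every local minimizer belongs to $W^{1,p}_{loc}(\Omega)$.
\end{thm}

Thus $|\nabla^su|\le|\nabla^sf|$ as measures. Restricting this inequality to the complement of the jump sets of $u$ and $f$, we get $|\nabla^cu|\le|\nabla^cf|$ for the Cantor parts, so $SBV$ regularity is inherited too. The last assertion of the theorem complements the work of Porretta \cite{Por}, who proved the case $p=\infty$ for $\Phi=|\cdot|$ and pointed out the difficulty of localizing integral bounds.

The Appendix contains two examples related to (H). If $D^2\Phi$ is only assumed to be bounded, a linear datum can have a local minimizer with a Cantor part. If $m\ge3$ and $\alpha<1$, there is a norm of class $C^{1,\alpha}$ away from the origin for which $|\nabla^su|\le C|\nabla^sf|$ fails for every $C$. For $m\ge3$, the class $C^{1,1}$ is therefore optimal among norms in the H\"older scale.

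As in \cite{LR}, we differentiate a regularized Euler--Lagrange equation and test it with $b(\Phi(\nabla u))D\Phi(\nabla u)$. There, the resulting quadratic terms are discarded because of their sign. We keep them to absorb the errors caused by a cutoff function, in the manner of classical interior gradient estimates \cite{LU}. The integrability of $\Lambda(t)/t$ allows us to choose $b$ bounded and yet increasing fast enough for the remaining error to be negligible. Cutoffs and bounded test functions were used for $m=1$ in \cite{GiL,GrL}.

For $n>1$ the sign of the quadratic terms is lost, see \cite[Remark 1]{LR}. In the plane we find a substitute, namely the Gauss curvature of the graph of $u$. It has a divergence structure and is non-positive up to terms containing $u-f$. (The curvature of the graphs of single components of planar $p$-harmonic maps was studied in \cite{Ada}.)

\begin{thm}\label{vector}
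Let $m=2$, $n\ge1$, and let $\Phi=|\cdot|$ be the Frobenius norm. If $f\in BV_{loc}\cap L^\infty_{loc}$ and $u$ is a locally bounded local minimizer of $E^\lambda_f$, then
\begin{equation}\label{vecest}
\frac{\nabla^su}{|\nabla^su|}:\frac{\mathrm d\nabla^sf}{\mathrm d|\nabla^su|}\ge1\quad|\nabla^su|\text{-a.\,e.,}\qquad\text{and hence}\quad|\nabla^su|\le|\nabla^sf| .
\end{equation}
In particular, if $\Omega$ is bounded and $f\in W^{1,1}\cap L^\infty(\Omega,\R^n)$, then the minimizer of $E^\lambda_f(\,\cdot\,;\Omega)$ belongs to $W^{1,1}(\Omega,\R^n)$.
\end{thm}

Here $\mathrm d\nabla^sf/\mathrm d|\nabla^su|$ is the density of the part of $\nabla^sf$ that is absolutely continuous with respect to $|\nabla^su|$. On the jump set, \eqref{vecest} is the inequality of \cite{CL}. We do not know whether Theorem \ref{vector} extends to $m\ge3$ or to unbounded data when $n>1$.

Finally, let $n=1$ and let $\Omega$ be bounded. Define $F$ on $L^2(\Omega)$ by $F(w)=\Phi(\nabla w)(\Omega)$ if $w\in BV(\Omega)$, and $F(w)=+\infty$ otherwise. This functional is convex and lower semicontinuous, so it has a gradient flow \cite{Bre}.

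\begin{thm}\label{flow}
Assume \textup{(H)}. Let $u$ solve $u_t\in-\partial F(u)$ with $u(0)\in BV(\Omega)\cap L^2(\Omega)$. Then
\[
\Phi^\infty(\nabla^su(t_2))\le\Phi^\infty(\nabla^su(t_1))\quad\text{as measures, for all }0\le t_1\le t_2 .
\]
In particular, the flow preserves $W^{1,1}(\Omega)$ and $SBV(\Omega)$.
\end{thm}

We write $\nabla$ for derivatives in $x$, and $D$ for derivatives of integrands. The symbol $\varrho_j$ denotes a standard mollifier supported in the ball of radius $1/j$, in the appropriate dimension. The letter $B$ always stands for a ball with $B\Subset\Omega$.

\section{Convex functions of measures}

Let $G\ge0$ be convex with $G(\xi)\le C(1+|\xi|)$, and define the measure $G(\nabla w)$ as above. By \cite{GS}, see also \cite[Theorem 2.34]{AFP}, $G(\nabla w)(U)$ is lower semicontinuous under weak-$*$ convergence in $BV_{loc}$ for every open $U$. Jensen's inequality gives $G(\nabla(\varrho_j*w))\le\varrho_j*G(\nabla w)$. Hence, for $\eta\in C_c(\Omega)$,
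\begin{gather}
\int\eta^2\dd G(\nabla w)\le\liminf_{j\to\infty}\int\eta^2\dd G(\nabla w_j)\quad\text{if }w_j\overset{*}{\rightharpoonup}w\text{ in }BV_{loc},\label{lsc}\\
\limsup_{j\to\infty}\int\eta^2\,G(\nabla(\varrho_j*w))\le\int\eta^2\dd G(\nabla w).\label{jensen}
\end{gather}

By convexity, $u$ is a local minimizer of $E^\lambda_f$ if and only if
\begin{equation}\label{VI}
\lambda\Phi(\nabla w)(U)-\lambda\Phi(\nabla u)(U)+\int_U(u-f)\cdot(w-u)\ge0
\end{equation}
for all admissible $U$ and $w$. Multiplying \eqref{VI} by $K>0$, we see that $u$ is then also a local minimizer of $E^{K\lambda}_{f_K}$, where $f_K=u+K(f-u)$. This lets us recover directional information from inequalities between positive measures.

\begin{lemma}\label{direction}
Let $u,f\in BV_{loc}(\Omega,\R^n)$ and suppose that $\Phi^\infty(\nabla^su)\le\Phi^\infty(\nabla^sf_K)$ for all $K>0$. If $n=1$, then \eqref{theta} holds. If $\Phi=|\cdot|$, then \eqref{vecest} holds.
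\end{lemma}

\begin{proof}
Let $\nu=\nabla^su/|\nabla^su|$ and $\sigma=\mathrm d\nabla^sf/\mathrm d|\nabla^su|$. At $|\nabla^su|$-a.\,e.\ point,
\[
\Phi^\infty(\nu)\le\Phi^\infty(\nu+K(\sigma-\nu))\quad\text{for all rational }K>0.
\]
If $\Phi=|\cdot|$, differentiation at $K=0$ gives $\nu:\sigma\ge1$.

Let $n=1$. Alberti's theorem \cite{Alb} states that the polar density of the singular part of the gradient of a $BV$ map has rank one. Applied to $(u,f)$, it gives $\sigma=c\,\nu$ with a scalar function $c$. Taking $K$ small, we find $c\ge1$. We put $\theta=1/c$ on a Borel set that carries $|\nabla^su|$ and on which $\nabla^sf=\sigma|\nabla^su|$, and $\theta=0$ elsewhere.
\end{proof}

\section{The approximate problem}

We regularize on a ball, so the boundary of $\Omega$ plays no role. Let $u$ be a local minimizer of $E^\lambda_f$. Let $\Phi_j$ be smooth convex functions, each with bounded Hessian, that converge to $\Phi$ uniformly on $\R^{n\times m}$. For large $j$, set $u_j=\varrho_j*u$ and $f_j=\varrho_j*f$. Choose $\eps_j\to0^+$ with $\eps_j\int_B|\nabla u_j|^2\to0$, and let $v_j$ minimize
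\[
\int_B\lambda\Big(\Phi_j(\nabla v)+\frac{\eps_j}2|\nabla v|^2\Big)+\frac12|v-f_j|^2\qquad\text{over } u_j+W^{1,2}_0(B,\R^n).
\]
The integrand is smooth and uniformly convex in $\nabla v$, with bounded Hessian. If $n=1$ or $m=2$, classical interior regularity theory (De Giorgi--Nash and Morrey, respectively, followed by Schauder estimates; see \cite{Giu}) shows that $v_j$ is smooth in $B$. It satisfies
\begin{equation}\label{EL}
v_j-f_j=\lambda\big(\dv D\Phi_j(\nabla v_j)+\eps_j\Delta v_j\big).
\end{equation}

\begin{lemma}\label{approx}
The sequence $v_j$ converges to $u$ weakly-$*$ in $BV(B,\R^n)$, and
\[
\limsup_{j\to\infty}\int_B\Phi_j(\nabla v_j)\le\Phi(\nabla u)(U)\quad\text{for every open $U$ with }B\Subset U\subset\Omega .
\]
\end{lemma}

\begin{proof}
Pick a ball $B'$ with $B\Subset B'\Subset U$ and $|\nabla u|(\partial B')=0$, and extend $v_j$ by $u_j$ to $B'$. By minimality of $v_j$, the choice of $\eps_j$ and Jensen's inequality,
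\begin{equation}\label{limsup}
\limsup_{j\to\infty}E^\lambda_{f_j}(v_j;B')\le\limsup_{j\to\infty}E^\lambda_{f_j}(u_j;B')\le E^\lambda_f(u;B').
\end{equation}
So $v_j$ is bounded in $BV(B')$ and in $L^2(B')$. Any limit point $v$ equals $u$ outside $B$ and satisfies $E^\lambda_f(v;B')\le E^\lambda_f(u;B')$. If $v\ne u$, then by strict convexity $\frac12(u+v)$ contradicts the local minimality of $u$. Hence $v=u$. The last assertion follows from \eqref{limsup} and lower semicontinuity of the fidelity term.
\end{proof}

\section{A local estimate}

In this section $n=1$. The functions $\phi$ and $N\ge0$ are smooth and convex, with $0\le\phi'\le L$ and $|DN|\le L$, and $\Phi=\phi\circ N\ge0$. We fix $l>0$ and a function $\omega$ such that
\begin{equation}\label{omega}
D^2N(\xi)\le\omega(\Phi(\xi))I\quad\text{whenever }\Phi(\xi)>l .
\end{equation}
Let $b\colon[0,+\infty[\to[0,+\infty[$ vanish on $[0,l]$ and be of class $C^1$ on $[l,+\infty[$, with $b'>0$ there. Set $\tPsi(t)=\int_0^tb$.

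\begin{lemma}\label{local}
Let $v,f$ be smooth in $B$ and let $v-f=\lambda(\dv D\Phi(\nabla v)+\eps\Delta v)$ with $\eps\ge0$. Write $T=\Phi(\nabla v)$. There is $C=C(m,L)$ such that for all $\eta\in C^\infty_c(B)$,
\begin{multline*}
\int\eta^2\tPsi(T)\le\int\eta^2\tPsi(\Phi(\nabla f))+\lambda\eps\int\tPsi(T)|\Delta(\eta^2)|\\
+C\lambda\int_{\{T>l\}}\Big(b(T)+\frac{\omega(T)\,b(T)^2}{b'(T)}\Big)\big(|\nabla\eta|^2+|\nabla^2(\eta^2)|\big).
\end{multline*}
\end{lemma}

\begin{proof}
Put $H=\nabla^2v$, $W=N(\nabla v)$, $\zeta=DN(\nabla v)$, $P=D^2N(\nabla v)$, and
\[
z=D\Phi(\nabla v)=\phi'\zeta,\qquad A=D^2\Phi(\nabla v)=\phi''\,\zeta\otimes\zeta+\phi'P .
\]
Here and below $\phi',\phi''$ are evaluated at $W$, and $b,b'$ at $T$. The function $b(T)$ is locally Lipschitz, and we set $b'=0$ on $\{T\le l\}$. We have $\partial_kz_i=(AH)_{ik}$ and $\nabla T=Hz=\phi'\nabla W$. Since $\tPsi\circ\Phi$ is convex,
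\begin{equation}\label{convex}
\tPsi(T)-\tPsi(\Phi(\nabla f))\le bz\cdot\nabla(v-f)=\lambda\,bz\cdot\nabla\dv z+\lambda\eps\,bz\cdot\nabla\Delta v .
\end{equation}
In the sense of distributions,
\begin{align}
bz\cdot\nabla\Delta v&=\Delta\tPsi(T)-b\tr(HAH)-b'|\nabla T|^2\le\Delta\tPsi(T),\label{visc}\\
bz\cdot\nabla\dv z&=\dv(bA\nabla T)-b\tr(AHAH)-b'A\nabla T\cdot\nabla T\notag\\
&\le\dv(bA\nabla T)-\tfrac bm(\dv z)^2-b'\phi'P\nabla T\cdot\nabla T .\label{bochner}
\end{align}
The last step uses $A\ge\phi'P$ and $\tr(AHAH)=|A^{1/2}HA^{1/2}|^2\ge\frac1m(\tr AH)^2$.

We have no bound on $\phi''$, so we rewrite the part of $bA\nabla T$ that contains it. Let
\[
h=\int_0^Wb(\phi(s))\,\phi''(s)\dd s .
\]
Then $0\le h\le b\phi'$ and $z\cdot\nabla h=b\phi''\,\zeta\cdot\nabla T$. Also $(z\cdot\nabla)\zeta=PHz=P\nabla T$. Therefore
\[
bA\nabla T=\sum_k\partial_k(hz_k\zeta)-h(\dv z)\zeta+(b\phi'-h)P\nabla T .
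\]
Integrating by parts and applying Young's inequality, we obtain
\begin{align*}
-\int bA\nabla T\cdot\nabla(\eta^2)
&=\int h\,\nabla^2(\eta^2)z\cdot\zeta+2\eta h(\dv z)\,\zeta\cdot\nabla\eta-2\eta(b\phi'-h)P\nabla T\cdot\nabla\eta\\
&\le\int\eta^2\Big(\tfrac bm(\dv z)^2+b'\phi'P\nabla T\cdot\nabla T\Big)\\
&\quad+\int_{\{T>l\}}L^4b\,|\nabla^2(\eta^2)|+mL^4b\,|\nabla\eta|^2+L\,\frac{b^2}{b'}\,P\nabla\eta\cdot\nabla\eta .
\end{align*}
Now multiply \eqref{convex} by $\eta^2$, integrate, and use \eqref{visc}, \eqref{bochner} and \eqref{omega}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Extend $\phi$ by $\phi(0)$ to negative arguments, and let $\phi_j=\varrho_j*\phi$, $N_j=\varrho_j*N$ and $\Phi_j=\phi_j\circ N_j$. The functions $\phi$ and $N$ are Lipschitz. Hence $\phi_j$ and $N_j$ have a common Lipschitz constant $L$, each $\Phi_j$ has a bounded Hessian, and $\Phi_j\to\Phi$ uniformly. By (H), $D^2N_j(\xi)\le\Lambda(|\xi|-1)I$ for $|\xi|>R+1$. Since $\Phi_j(\xi)\le C(1+|\xi|)$ uniformly in $j$, there are $c>0$ and $l_0\ge1$ such that all pairs $N_j,\Phi_j$ satisfy \eqref{omega} for every $l\ge l_0$, with $\omega(t)=\Lambda(ct)$. Take $v_j$ as in Lemma \ref{approx} and write $T_j=\Phi_j(\nabla v_j)$.

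For $l\ge l_0$ we choose
\[
I_l=\int_l^\infty\frac{\omega(s)}s\dd s,\qquad b(t)=\frac1{I_l}\int_l^t\frac{\omega(s)}s\dd s\quad\text{for }t\ge l .
\]
Then $b\le1$ and $b(t)\to1$ as $t\to\infty$. For $t>l$,
\[
b(t)+\frac{\omega(t)b(t)^2}{b'(t)}\le\tau_l\,t,\qquad\text{where }\tau_l=\frac1l+I_l\to0\text{ as }l\to\infty .
\]
Lemma \ref{local} gives, for $\eta\in C_c^\infty(B)$,
\[
\int\eta^2\tPsi(T_j)\le\int\eta^2\tPsi(\Phi_j(\nabla f_j))+C_\eta\lambda(\tau_l+\eps_j)\int_BT_j ,
\]
with $C_\eta$ depending only on $\eta$, $m$ and $L$. The function $\Psi_l=\tPsi\circ\Phi$ is convex, and $\tPsi\circ\Phi_j\to\Psi_l$ uniformly. By \eqref{lsc}, \eqref{jensen} and Lemma \ref{approx},
\begin{equation}\label{key}
\int\eta^2\dd\Psi_l(\nabla u)\le\int\eta^2\dd\Psi_l(\nabla f)+C_\eta\lambda\tau_l\,\Phi(\nabla u)(U)
\end{equation}
whenever $B\Subset U\subset\Omega$.

We have $\Psi_l^\infty=\Phi^\infty$ and $0\le\Psi_l\le\Phi$, and $\Psi_l\to0$ pointwise as $l\to\infty$. Taking $U\Subset\Omega$ and letting $l\to\infty$ in \eqref{key}, we get by dominated convergence
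\[
\int\eta^2\dd\Phi^\infty(\nabla^su)\le\int\eta^2\dd\Phi^\infty(\nabla^sf).
\]
Since $B$ and $\eta$ are arbitrary, $\Phi^\infty(\nabla^su)\le\Phi^\infty(\nabla^sf)$ as measures. The same applies with $(K\lambda,f_K)$ in place of $(\lambda,f)$, so Lemma \ref{direction} yields \eqref{theta}. The assertion on $W^{1,1}(\Omega)$ follows, because the minimizer lies in $BV(\Omega)$ and $\nabla^su=0$.

Now let $\Lambda(t)=C/t$ and $f\in W^{1,p}_{loc}(\Omega)$. We fix $l=l_0$, and for $M\ge l$ we choose
\[
y(t)=\frac{tM}{t+M},\qquad b(t)=\big(y(t)^{p-1}-y(l)^{p-1}\big)_+ .
\]
Constants below do not depend on $M$ or $j$. We use $y'=y^2/t^2$, $y\le t$, $y(t/2)\ge y(t)/2$ and $\tPsi(t)\ge\frac t2b(\frac t2)$. They show that for $t>l$,
\[
b+\frac{\omega b^2}{b'}\le Cy^{p-2}t,\qquad y^{p-1}t\le C(\tPsi(t)+t),\qquad\tPsi(t)\le t^p,\qquad y\ge\tfrac12 .
\]
Let $\eta=\chi^k$ with $\chi\in C_c^\infty(B,[0,1])$ and an integer $k\ge p$, so that $|\nabla\eta|^2+|\nabla^2(\eta^2)|\le C\chi^{2k-2}$. For any $q>0$, distinguishing the cases $y\chi^2\ge q$ and $y\chi^2<q$, we find
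\[
y^{p-2}\chi^{2k-2}\le q^{-1}y^{p-1}\eta^2+2q^{p-1}.
\]
We insert these bounds in Lemma \ref{local} and fix $q$ large enough to absorb the term containing $\eta^2\tPsi(T_j)$. This gives
\[
\int\eta^2\tPsi(T_j)\le2\int\eta^2\Phi_j(\nabla f_j)^p+C(1+\eps_jM^{p-1})\int_BT_j .
\]
Letting $j\to\infty$, we bound $\int\eta^2\tPsi(\Phi(\nabla u))$ independently of $M$. Fatou's lemma, as $M\to\infty$, shows that $\int\eta^2\Phi(\nabla u)^p<\infty$. Since $\nabla^su=0$, we conclude that $u\in W^{1,p}_{loc}(\Omega)$. \qed

\section{An estimate for planar maps}

Let $m=2$. For $\xi\in\R^{n\times2}$ and $s,l\ge1$ we define
\[
k_s(\xi)=1-\det\big(I+s^{-2}\xi^T\xi\big)^{-1/2},\qquad K_l(\xi)=\int_l^\infty k_s(\xi)\,\frac{l\dd s}{s^2}.
\]
Let $\sigma_1\ge\sigma_2\ge0$ be the singular values of $\xi$ and let $p_i=(s^2+\sigma_i^2)^{1/2}$. Then $k_s=1-s^2/(p_1p_2)$, so that $1-s/p_1\le k_s\le\sigma_1^2/p_1^2$. It follows that
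\begin{equation}\label{Kl}
0\le K_l(\xi)\le\min(1,|\xi|/l),\qquad K_l(\xi)\to1\ \text{ as }|\xi|\to\infty .
\end{equation}

\begin{lemma}\label{planar}
Let $0<\delta\le1$, $\eps\ge0$, and let $v\colon B\to\R^n$ be smooth. Put
\[
r=(\delta^2+|\nabla v|^2)^{1/2},\qquad z=\nabla v/r,\qquad g=\dv(z+\eps\nabla v).
\]
There is an absolute constant $C$ such that for $l\ge1$ and $\eta\in C_c^\infty(B)$,
\[
\int\eta^2K_l(\nabla v)\,z:\nabla g\le\frac Cl\int r\,\big(\eta^2|g|^2+|\nabla\eta|^2\big).
\]
\end{lemma}

\begin{proof}
Adding a zero component if necessary, we assume $n\ge2$. Subscripts of $v$ and $\Gamma$ denote partial derivatives, no summation convention is used, and $k_s=k_s(\nabla v)$.

\emph{Step 1: the curvature of the graph.} For $s\ge1$ let $\Gamma(x)=(sx,v(x))\in\R^{2+n}$. Write the polar decomposition $\nabla\Gamma=OP$, where $P=(\nabla\Gamma^T\nabla\Gamma)^{1/2}$. The columns $O_1,O_2$ of $O$ form a smooth orthonormal tangent frame of the graph. Define
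\[
J_s=(O_2\cdot\partial_2O_1,\ O_1\cdot\partial_1O_2).
\]
Its $i$-th component is $\sum_kO_k\cdot\partial_kO_i$, so $J_s$ transforms as a vector field under orthogonal changes of coordinates in $\R^2$ and $\R^n$. Since $O_1\cdot O_2=0$,
\begin{equation}\label{divJ}
\dv J_s=\partial_2O_1\cdot\partial_1O_2-\partial_1O_1\cdot\partial_2O_2 .
\end{equation}

Fix a point, and choose orthonormal coordinates in which $v^1_1=\sigma_1$, $v^2_2=\sigma_2$, and the other first derivatives of $v$ vanish at this point. There $P=\mathrm{diag}(p_1,p_2)$ and $O_i=(se_i,\sigma_ie_i)/p_i$. Set $p_\gamma=s$ for $\gamma\ge3$, and $\Pi=s^2/(p_1p_2)$.

The tangential parts of $\partial_kO_1$ and $\partial_kO_2$ are parallel to $O_2$ and $O_1$, respectively, so they do not contribute to \eqref{divJ}. The normal part of $\partial_kO_i$ is that of $(0,v_{ik})/p_i$. The normal parts of two vectors $(0,a)$ and $(0,a')$ have scalar product $\sum_\gamma s^2a^\gamma a'^\gamma/p_\gamma^2$. Hence
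\begin{equation}\label{gauss}
\dv J_s=\Pi\sum_{\gamma=1}^n\frac{(v^\gamma_{12})^2-v^\gamma_{11}v^\gamma_{22}}{p_\gamma^2}.
\end{equation}
Differentiating $\nabla\Gamma=OP$ and using the symmetry of $\partial_kP$, we also find
\begin{equation}\label{conn}
(p_1+p_2)\,O_2\cdot\partial_kO_1=O_2\cdot\Gamma_{1k}-O_1\cdot\Gamma_{2k}=\frac{\sigma_2}{p_2}v^2_{1k}-\frac{\sigma_1}{p_1}v^1_{2k}.
\end{equation}

\emph{Step 2: use of the equation.} From now on $\{i,j\}=\{1,2\}$ and $\gamma\ge3$. At the chosen point put
\begin{gather*}
X_i=v^i_{ii},\qquad Y_i=v^j_{12},\qquad X_\gamma=v^\gamma_{11},\\
z_i=\frac{\sigma_i}r,\qquad\beta=\frac1{1+\eps r},\qquad\theta_i=(1-\beta z_i^2)^{1/2}.
\end{gather*}
Since $0<\beta\le1$ and $z_1^2+z_2^2\le1$,
\begin{equation}\label{thetai}
\max\big(z_j^2,\ 1-\beta,\ |z_i^2-\beta|\big)\le\theta_i^2\le1 .
\end{equation}
We have $\partial_ir=z_iX_i+z_jY_i$. The definition of $g$ therefore reads
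\[
\Delta v^i=\beta rg^i+\beta z_i(z_iX_i+z_jY_i),\qquad\Delta v^\gamma=\beta rg^\gamma,
\]
or equivalently
\begin{equation}\label{eq}
v^i_{jj}=\beta rg^i-\theta_i^2X_i+\beta z_1z_2Y_i,\qquad v^\gamma_{22}=\beta rg^\gamma-X_\gamma .
\end{equation}
Define
\[
Q=\sum_i\Big(\frac{\theta_i^2X_i^2}{p_i^2}+\frac{Y_i^2}{p_j^2}\Big)+\sum_{\gamma\ge3}\frac{X_\gamma^2}{s^2},\qquad Z^2=\sum_i\big(\theta_i^2X_i^2+Y_i^2\big).
\]
Note that $Z\ge0$ does not depend on $s$. From $z_i^2p_j^2=z_i^2s^2+z_j^2\sigma_i^2\le p_i^2$ and $z_j\le\theta_i$ we get
\[
\frac{\beta z_1z_2|X_iY_i|}{p_i^2}\le\frac{\theta_i|X_i|}{p_i}\cdot\frac{|Y_i|}{p_j}.
\]
Substituting \eqref{eq} into \eqref{gauss} thus gives
\[
\dv J_s\ge\Pi\Big(\frac Q2-\beta r\sum_i\frac{g^iX_i}{p_i^2}-\beta r\sum_{\gamma\ge3}\frac{g^\gamma X_\gamma}{s^2}\Big).
\]
The term $g^1X_1$ cannot be absorbed by $Q$, because $\theta_1$ may be arbitrarily small. It is compensated by
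\[
g\cdot z\nabla k_s=\Pi\sum_ig^i\Big(\frac{rz_i^2X_i}{p_i^2}+\frac{z_i\sigma_jY_i}{p_j^2}\Big).
\]
Indeed, in the sum of the last two displays $g^iX_i$ carries the factor $z_i^2-\beta$. By \eqref{thetai},
\begin{equation}\label{good}
\dv J_s+g\cdot z\nabla k_s\ge\Pi\Big(\frac Q2-C\frac rs|g|\sqrt Q\Big)\ge\frac{s^2Z^2}{4p_1^4}-C\frac rs|g|^2 .
\end{equation}
In the second inequality we used Young's inequality, $\Pi Q\ge s^2Z^2/p_1^4$, $\Pi\le s/p_1$ and $r\le\sqrt2\,p_1$.

Next,
\[
(\dv z)^i=\beta g^i-(1-\beta)z_i(z_iX_i+z_jY_i)/r,\qquad(\dv z)^\gamma=\beta g^\gamma .
\]
So $g\cdot\dv z\ge-C|g|Z/r$ by \eqref{thetai}. Also $|v^i_{jj}|\le r|g|+2Z$ by \eqref{eq}. Recalling $k_s\le\sigma_1^2/p_1^2$, formula \eqref{conn} and $\sigma_2/p_2\le\sigma_1/p_1$, we obtain
\begin{equation}\label{bad}
k_s\,g\cdot\dv z\ge-C\frac{\sigma_1}{p_1^2}|g|Z,\qquad|J_s|\le C\frac{\sigma_1}{p_1^2}\big(Z+r|g|\big).
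\end{equation}

\emph{Step 3: averaging over $s$.} Let $V_s=k_sz^Tg+J_s$ and $S=|\eta||g|+|\nabla\eta|$. By \eqref{good} and \eqref{bad},
\begin{align*}
\eta^2k_s\,z:\nabla g-\dv(\eta^2V_s)
&=-\eta^2\big(\dv J_s+g\cdot z\nabla k_s+k_s\,g\cdot\dv z\big)-2\eta\,\nabla\eta\cdot V_s\\
&\le-\frac{s^2\eta^2Z^2}{4p_1^4}+C\frac{\sigma_1}{p_1^2}|\eta|ZS+C\frac rsS^2 .
\end{align*}
We integrate this inequality over $s\in[l,+\infty[$ against the probability measure $ls^{-2}\dd s$. Put $\rho=(l^2+\sigma_1^2)^{1/2}$. Then $p_1\ge\rho$ for all $s\ge l$, and $p_1^2\le5\rho^2$ for $s\in[\rho,2\rho]$. The integral of the right-hand side is therefore at most
\[
-\frac{l\,\eta^2Z^2}{100\rho^3}+C\frac{\sigma_1}{\rho^2}|\eta|ZS+C\frac rlS^2\le C\frac{\sigma_1^2}{l\rho}S^2+C\frac rlS^2\le C\frac rlS^2 .
\]
The fields $V_s$ and their first derivatives are locally bounded, uniformly in $s\ge1$, so $V=\int_l^\infty V_s\,ls^{-2}\dd s$ is of class $C^1$. We have shown that at every point of $B$
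\[
\eta^2K_l(\nabla v)\,z:\nabla g\le\dv(\eta^2V)+\frac Cl\,rS^2 .
\]
Integration over $B$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{vector}}

Take $\Phi_j(\xi)=(j^{-2}+|\xi|^2)^{1/2}$ and let $v_j$ be as in Lemma \ref{approx}. Suppose that $|u|,|f|\le M$ near $\overline B$. Composition with the projection onto the closed ball of radius $M$ in $\R^n$ does not increase the approximate energy and preserves the boundary values. Hence $|v_j|\le M$ for large $j$, and $g_j=(v_j-f_j)/\lambda$ is bounded uniformly in $j$. The functions $r_j=\Phi_j(\nabla v_j)$ are bounded in $L^1(B)$.

Fix $\eta\in C_c^\infty(B)$. By \eqref{EL}, Lemma \ref{planar} and \eqref{Kl}, for every $q>0$,
\[
\int\eta^2K_l(\nabla v_j)\frac{|\nabla v_j|^2}{r_j}\le\int\eta^2K_l(\nabla v_j)|\nabla f_j|+\frac Cl\le\int\eta^2(|\nabla f_j|-q)_++\frac{C(1+q)}l ,
\]
where $C$ does not depend on $j$, $l$, $q$. Let $0<\kappa<1$. By \eqref{Kl} there is $q'=q'(l,\kappa)$ such that
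\[
K_l(\xi)\frac{|\xi|^2}{\Phi_j(\xi)}\ge\kappa\,(|\xi|-q')_+\quad\text{for all $\xi$ and $j$.}
\]
Applying \eqref{lsc} and \eqref{jensen} to the convex functions $(|\cdot|-q')_+$ and $(|\cdot|-q)_+$, we deduce
\[
\kappa\int\eta^2\dd|\nabla^su|\le\int\eta^2\dd|\nabla^sf|+\int\eta^2(|\nabla^{ac}f|-q)_++\frac{C(1+q)}l .
\]
We let $\kappa\to1$, then $l\to\infty$, and then $q\to\infty$, and obtain $|\nabla^su|\le|\nabla^sf|$. The data $f_K$ are locally bounded as well, so Lemma \ref{direction} gives \eqref{vecest}.

If $\Omega$ and $f$ are bounded, the same projection argument shows that the minimizer of $E^\lambda_f(\,\cdot\,;\Omega)$ is bounded. The last assertion follows. \qed

\section{Proof of Theorem \ref{flow}}

The singular part of the gradient is not lower semicontinuous, so we iterate \eqref{key} rather than \eqref{theta}. The point is that the error in \eqref{key} is proportional to $\lambda$.

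Let $t_1<t_2$, $k\in\mathbb N$ and $\lambda=(t_2-t_1)/k$. Set $w_0=u(t_1)$, and let $w_i$ be the minimizer of $E^\lambda_{w_{i-1}}(\,\cdot\,;\Omega)$ for $i=1,\dots,k$. Then $F(w_i)\le F(w_0)\le F(u(0))$. Summing \eqref{key} with $U=\Omega$ over $i$, we get
\[
\int\eta^2\dd\Psi_l(\nabla w_k)\le\int\eta^2\dd\Psi_l(\nabla u(t_1))+C_\eta(t_2-t_1)\,\tau_l\,F(u(0)).
\]
By the exponential formula \cite[Corollaire 4.4]{Bre}, $w_k\to u(t_2)$ in $L^2(\Omega)$ as $k\to\infty$, and this sequence is bounded in $BV(\Omega)$. By \eqref{lsc}, the inequality holds with $u(t_2)$ in place of $w_k$. Letting $l\to\infty$ proves the asserted inequality of measures.

In particular, $|\nabla^su(t)|\le C|\nabla^su(0)|$ for all $t$. This gives preservation of $W^{1,1}$. It gives preservation of $SBV$ too, since the Cantor part of a gradient vanishes on sets of $\sigma$-finite $\mathcal H^{m-1}$ measure \cite[Proposition 3.92]{AFP}. \qed

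\section*{Appendix: Two counterexamples}

Let $n=1$ and $u\in BV_{loc}\cap L^2_{loc}$. Suppose that $z$ is a continuous vector field with $\dv z\in L^2_{loc}$, that $e$ is a continuous function, and that
\begin{equation}\label{calib}
\Phi(\xi)\ge z(x)\cdot\xi+e(x)\ \text{ for all }x,\xi,\qquad\Phi(\nabla u)=z\cdot\nabla u+e\,\Lb^m .
\end{equation}
For admissible $U$ and $w$ we then have
\[
\Phi(\nabla w)(U)-\Phi(\nabla u)(U)\ge\int_Uz\cdot\mathrm d\nabla(w-u)=-\int_U(w-u)\dv z .
\]
By \eqref{VI}, $u$ is a local minimizer of $E^\lambda_f$ with $f=u-\lambda\dv z$.

\begin{example}[Bounded Hessian]
Let $\Omega=\,]-1,1[^2$ and $\Phi(\xi)=h(\xi_1)+h(\xi_2)$, where $h(t)=1+\max_{|p|\le1}(pt-p^2/2)$. Then $\Phi$ is convex, of linear growth, and $0\le D^2\Phi\le I$. Let $c\colon[-1,1]\to[0,\frac12]$ be continuous, non-decreasing and non-constant, with $c'=0$ a.\,e. Put
\[
u=2x_2+c(x_2)\cosh x_1,\qquad z=(c(x_2)\sinh x_1,\ 1),\qquad e=2-\tfrac12|z|^2 .
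\]
We have $\partial_1u=z_1\in\,]-1,1[$, $\partial_2^{ac}u=2$ and $\partial_2^su\ge0$, so \eqref{calib} holds. Since $\dv z=c(x_2)\cosh x_1$, the function $u$ is a local minimizer for $\lambda=1$ and the linear datum $f=2x_2$. Its gradient has a non-zero Cantor part.
\end{example}

\begin{example}[Norms of class $C^{1,\alpha}$]
Let $m\ge3$ and $0<\alpha<1$. Take a singular probability measure $\mu$ on $[1,2]$ whose distribution function $c$ is $\alpha$-H\"older, for instance a Cantor measure of dimension $\alpha$. Writing $\xi=(\xi',\xi_m)$, set
\[
\Phi(\xi)=\int\max(|\xi'|,q|\xi_m|)\dd\mu(q),\qquad G(t)=\int\max(t,q)\dd\mu(q).
\]
Then $\Phi$ is a norm, $G'=c$, and $G$ is constant on $[0,1]$. We have $\Phi(\xi)=|\xi_m|G(|\xi'|/|\xi_m|)$ for $\xi_m\ne0$, and $\Phi(\xi)=|\xi'|$ for $|\xi'|>2|\xi_m|$. Hence $\Phi\in C^{1,\alpha}_{loc}(\R^m\setminus\{0\})$.

Let $r=|x'|$, $e_r=(x'/r,0)$ and $\Omega=\{1<r<2,\ 0<x_m<5\}$. Put $t=x_m/(3-r)$ and
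\[
u=c(t),\qquad z=D\Phi(te_r+e_m)=c(t)e_r+\big(G(t)-tc(t)\big)e_m .
\]
The measure $\nabla u$ is singular and points in the direction of $\nabla t=(te_r+e_m)/(3-r)$. Thus \eqref{calib} holds with $e=0$. If $c$ were smooth, we would have
\[
\dv z=\frac{m-2}r\,c(t)+c'(t)\big(\partial_rt-t\,\partial_mt\big)=\frac{m-2}r\,u .
\]
By mollification of $G$, the identity $\dv z=(m-2)u/r$ holds for our $c$ as well. So $u$ is a local minimizer for $\lambda=\frac3{2(m-2)}$ and $f=(1-\frac3{2r})u$. Now
\[
\nabla^sf=\Big(1-\frac3{2r}\Big)\nabla^su,
\]
and $|\nabla^su|$ charges every shell $\{|r-\frac32|<\delta\}$. Therefore $|\nabla^su|\le C|\nabla^sf|$ fails for every $C$.
\end{example}

\end{document}
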